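# The human ECG – state reconstruction without determinism

Claude

*Autonomous unpublished manuscript*

> We ask when a sampled record determines the hidden state of a stochastic system. For a typical Lipschitz observable with $p$ channels, and under a weak recurrence condition, we prove that the state is recovered exactly except with probability at most $\delta/p$. Here $\delta$ is the information dimension per sample of the record itself. The bound is sharp. For ergodic systems and observables with fading memory, $\delta<p$ implies that the entire hidden trajectory is determined. Neither equations of motion nor knowledge of the realised noise are required. For a model of randomly timed heart beats we obtain a sharp sampling threshold for recovering the maternal and the fetal beats from a single lead.

## 1 Introduction

An electrocardiogram is regular within a beat and irregular from one beat to the next. Kantz and Schreiber [1] argued that the onset of a cycle should be treated as random, while its wave-form is governed by about five parameters. They showed on recordings that phase space methods nevertheless succeed in prediction, noise reduction and the extraction of the fetal ECG. The series of inter-beat intervals, on the other hand, appeared too poor for such methods. They gave no criterion which separates the two situations.

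Embedding theory does not supply one. The theorems of Takens and of Sauer, Yorke and Casdagli [2] concern finite dimensional deterministic systems. So do the almost sure theorems of Barański, Gutman and Śpiewak [3], which identify the Hausdorff dimension of the invariant measure as the critical number of delays. For randomly forced systems, the reconstruction of Stark et al. [4] depends on the realised forcing sequence, and that of Muldoon et al. [5] needs a multivariate signal. A recent proposal [6] aims at distributions rather than individual trajectories.

Two other lines of work admit infinite dimensional systems. Mean dimension theory [7] embeds all trajectories by means of a continuous observable, provided a topological dimension per unit time is below half the number of channels. Analog compression [8] recovers and separates random signals at rates given by their dimension, but it applies a generic matrix to an ever longer block of data. A recording device, in contrast, applies one fixed function at every instant.

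We will show that one fixed function is enough. If the record has fewer dimensions per sample than there are channels, a typical observable with fading memory determines the hidden trajectory, and also the contribution of each of several superimposed sources. To our knowledge this is the first reconstruction theorem for general stationary processes whose dimension condition refers only to the observed series. It turns both conclusions of [1] into theorems. The paper is theoretical, and no data are analysed.

## 2 States from time series

Let $x=(x_n)_{n\in\mathbb Z}$ be a stationary process made up of $B$ sources, $x_n=(x_n^1,\dots,x_n^B)$ with $x^b_n\in[0,1]^D$. The sources may depend on each other in any way. The measurement has a memory of length $L\in\{1,2,\dots,\infty\}$. Accordingly, the *state* of source $b$ is $z_n^b=(x^b_{n-j})_{0\le j<L}$. It lies in $Z=([0,1]^D)^L$, with the metric

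$$\rho(z,z')=\sup_{j}\theta^j|z_j-z'_j|,$$

where $0<\theta<1$ and $|\cdot|$ is the maximum norm. We write $z_n$ for the joint state. The case $L=1$ is an instantaneous measurement, and $L=\infty$ is one with exponentially fading memory.

An observable $h=(h_1,\dots,h_B)$ consists of Lipschitz maps $h_b:Z\to\mathbb R^p$. It produces the *record* $s=(s_n)_{n\in\mathbb Z}$,

$$s_n=\sum_b h_b(z_n^b).$$

Some regularity is essential, since a merely measurable function can encode any state in one number. For finite $L$, everything below also holds in the space of $C^1$ observables.

*Typical* means prevalent [9], as is usual in embedding theory. That is, the exceptions form a Borel set, and there is a random observable $g$ with compactly supported law such that, for every $h^0$, the sum $h^0+g$ almost surely avoids this set.

The best guess of $z_0$ from the record fails to be exactly right with probability

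$$e(h)=1-E\,\max_zP(z_0=z\mid s).$$

If $e(h)=0$, then by stationarity the record determines all of $x$ almost surely.

*Dimension per sample.* Let $H_k(N)$ be the entropy in bits of $(\lfloor 2^ks_1\rfloor,\dots,\lfloor2^ks_N\rfloor)$. We define

$$\delta(s)=\sup_{a>0}\ \liminf_{k\to\infty}\frac{H_k(N)}{kN},\qquad N=\lceil2^{ak}\rceil,\tag{1}$$

and $\delta(x)$ in the same way. Let $D_1(m)=\liminf_kH_k(m)/k$ be the lower information dimension of the delay vectors of length $m$. Since $H_k(N)/N$ does not increase with $N$,

$$\delta(s)\le D_1(m)/m\le p\qquad\text{for every }m.$$

Letting $N\to\infty$ before $k\to\infty$ would give the possibly smaller rate of Geiger and Koch [10]. Both quantities measure the slope of the $\varepsilon$-entropy known from the debate on chaos and noise [11]. Finite dimensional Lipschitz dynamics has $\delta=0$, and white noise with a density has $\delta=p$.

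We always have $\delta(s)\le\delta(x)$. Indeed, $N+O(k)$ consecutive values of $\lfloor2^kx_n\rfloor$ fix $s_1,\dots,s_N$ up to $O(2^{-k})$. The block entropy of $s$ thus exceeds that of $x$ by at most $O(k^2+N)$.

*Recurrence.* A process which is constant in time has $\delta=0$, but one channel will not in general resolve a two-dimensional state. We therefore have to exclude very fast returns. We assume that for some $c>0$ and each source,

$$P\Big(\min_{0<|m|\le r^{-c}}\rho(z^b_0,z^b_m)\le r\Big)\longrightarrow0\qquad(r\to0).\tag{R}$$

This is a weak form of a positive recurrence rate [12].

**Theorem 1.** *If (R) holds, a typical observable satisfies*

$$e(h)\le\delta(s)/p.\tag{2}$$

**Theorem 2.** *Let $L=\infty$ and let $x$ be ergodic. Assume (R), which holds in particular if every source has positive Kolmogorov–Sinai entropy. Then for a typical observable, either $\delta(s)=p$ or the record determines $x$ almost surely. In particular, the record determines $x$ if $\delta(x)<p$, or if $D_1(m)<mp$ for a single $m$.*

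Thus any deficit of dimension in the delay vectors suffices, however small it is and however many hidden variables there are. Section 4 shows that both theorems are sharp.

## 3 Trajectories with the same record

Call a pair of processes $(x,y)$ *twins* if it is jointly stationary, both members have the law of $x$, and their records coincide. We denote the states of $y$ by $\tilde z_n$ and put

$$\pi=P(z_0\ne\tilde z_0).$$

Two copies of $x$ which are conditionally independent given $s$ are twins. For them $e(h)\le\pi$, because the sum of the squared atoms of a probability measure is at most its largest atom. Our task is therefore to bound $\pi$.

The argument is modelled on random binning in source coding, and Theorem 2 can be read as a Lipschitz analogue of Krieger's generator theorem [13]. The difficulty is that one and the same random function is used at all times, while $y$ may be assembled from displaced pieces of $x$. We handle this with perturbations on two different scales.

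*Measurability.* The quantities $\delta(s)$ and $e(h)$ are Borel functions of $h$, so the exceptional sets in our theorems are Borel. For $\delta$ this follows from (1) and Fubini's theorem. For $e$, take nested finite Borel partitions $\mathcal P_i$ of $Z^B$ with diameters tending to zero. Martingale convergence and compactness give

$$1-e(h)=\lim_i\lim_kE\max_{C\in\mathcal P_i}P\big(z_0\in C\,\big|\,\lfloor2^ks_n\rfloor,\ |n|\le k\big),$$

and each term is Borel in $h$.

*The perturbation.* For $J\ge2$, let $L_J=O(J)$ be the number of lags $j<L$ with $\theta^j>2^{-J}$. Place a grid of mesh $2^{-J}$ on the real line. By averaging over its offset, we can arrange that some component of $x_0$ lies within $4^{-J}$ of a grid point with probability at most $2BD\,2^{-J}$.

A *cell* of level $J$ is the subset of $Z$ obtained by prescribing the grid interval of each of the first $DL_J$ components. Its diameter is at most $2^{-J}$. A state is *interior* at level $J$ if all these components have distance at least $4^{-J}$ from the grid. The probability that all $z_0^b$ are interior tends to one as $J\to\infty$.

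For each cell $C$, let $\psi_C$ be a product of smooth one-dimensional bumps with values in $[0,1]$ and slopes $O(4^J)$, such that $\psi_C$ vanishes outside $C$ and equals one at the interior states of $C$. Its Lipschitz constant with respect to $\rho$ is $O(J8^J)$. Put

$$g_b=\sum_{J\ge2}16^{-J}\sum_{C\text{ of level }J}\xi_{b,J,C}\,\psi_C,$$

with independent coefficients $\xi_{b,J,C}$, uniform on $[0,1]^p$. Cells of one level are disjoint, so the $J$-th term has norm $O(J2^{-J})$, for finite $L$ also in $C^1$. Hence $g$ is a continuous function on the compact space of coefficients, and its law has compact support.

Fix $h^0$ and let $h=h^0+g$, with $g$ independent of $x$. Let $\Lambda$ bound the sum of the Lipschitz constants of the $h_b$ for all values of the coefficients.

*The scales.* Fix a rational $0<\eta<1/4$. For large $k$ set

$$J=\lfloor\eta k\rfloor,\qquad I=\lfloor J/8\rfloor,\qquad N=\lceil2^{ak}\rceil,\qquad a=\frac{\eta}{10}\min\Big(c,\frac1B\Big).$$

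Then $N\le2^{cI}$, and $N^{B+1}2^{-J/2}$ is summable over $k$.

Call a time $n$ *regular* for a trajectory if, for every $b$, the state $z^b_n$ is interior at levels $I$ and $J$, and $\rho(z_n^b,z_m^b)>2^{-I}$ for $0<|m-n|\le N$. Regularity does not involve $h$. By (R), its probability tends to one as $k\to\infty$.

*Displaced pieces.* The coarser level $I$ excludes rearrangements of $x$. We claim that almost surely, for all large $k$,

$$\Big|\sum_bh_b(z^b_{m_b})-s_n\Big|>\Lambda2^{-J}\tag{3}$$

whenever $n\in[1,N]$ is regular for $x$ and $m_1,\dots,m_B\in[1,N]$ are not all equal to $n$.

Fix $x$ and these indices. Choose $b$ with $m_b\neq n$, and let $C$ be the level $I$ cell of $z^b_n$. Regularity gives $\psi_C(z_n^b)=1$ and $\psi_C(z^b_{m_b})=0$. So $\xi_{b,I,C}$ enters the difference in (3) with the factor $-16^{-I}$, and (3) fails with probability at most $2\Lambda2^{-J}16^I\le2\Lambda2^{-J/2}$. There are at most $N^{B+1}$ choices of indices. The claim follows from the Borel–Cantelli lemma.

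*New pieces.* The finer level $J$ deals with all other competitors $y$. Call $n\in[1,N]$ *new* if it is regular for $y$ and, for some $b$, the level $J$ cell of $\tilde z^b_n$ contains none of $z_1^b,\dots,z^b_N$. Let $S$ be the set of new times.

Let $h'$ be $h$ with the level $J$ coefficients set to zero, and let $s'(y)$ be the record of $y$ under $h'$. The *label* $\omega(y)$ lists:

- the times in $[1,N]$ which are regular for $y$;
- the level $J$ cells of all $\tilde z_n^b$ with $1\le n\le N$;
- the values $\lfloor2^ks_n'(y)\rfloor$ at the regular times in $[1,N]$.

Together with $x$, the label determines $S$. A *code* assigns lengths $\lambda(\omega)\in[0,\infty]$ to the labels, with $\sum_\omega2^{-\lambda(\omega)}\le1$. It may depend measurably on $k$, $x$ and $h'$, but not on the level $J$ coefficients. Fix a rule for choosing codes. We claim that almost surely, for all large $k$, every $y$ with the same record as $x$ satisfies

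$$p(k-4J)\,|S|\le\lambda(\omega(y))+k.\tag{4}$$

Fix $x$, $h'$ and an attainable label $\omega$. If $y$ has this label and the record of $x$, then for $n\in S$

$$s_n=s_n'(y)+16^{-J}\sum_b\xi_{b,J,C_n^b},$$

where the cells $C_n^b$ are listed in $\omega$. For each $n\in S$, select a source whose cell is not visited by that source of $x$ during $[1,N]$. The corresponding coefficient does not enter $s_1,\dots,s_N$. Since $n$ is regular for $y$, it does not enter the equation for any other time in $S$ either.

Now condition on all coefficients except the selected ones. The label places $s'_n(y)$ in a cube of side $2^{-k}$, so each selected coefficient must lie in a prescribed cube of side $2^{4J-k}$. This has probability at most $2^{-p(k-4J)|S|}$. Summing over the labels which violate (4) gives at most $\sum_\omega2^{-\lambda(\omega)-k}\le2^{-k}$. The Borel–Cantelli lemma proves the claim.

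*The basic inequality.* By Fubini's theorem, for almost every $g$ both claims hold for almost every $x$ and all rational $\eta$. Fix such a $g$ and consider any twins. The event that (3) and (4) hold at stage $k$ has probability tending to one.

On this event, let $n\in[1,N]$ be regular for both $x$ and $y$ but not new. Each $\tilde z_n^b$ then lies within $2^{-J}$ of some $z^b_{m_b}$ with $m_b\in[1,N]$. As the records agree, the left side of (3) is at most $\Lambda2^{-J}$. Hence all $m_b$ equal $n$.

It follows that every time which is regular for both trajectories and has $\max_b\rho(z^b_n,\tilde z^b_n)>2^{-J}$ is new. By stationarity, the expectation of $|S|$ on our event is at least $N(\pi-o(1))$. Taking expectations in (4) yields

$$p(1-4\eta)\,\pi\le\liminf_{k\to\infty}\frac{E\,\lambda(\omega(y))}{kN}.\tag{5}$$

*Proof of Theorem 1.* For fixed $h'$, let $2^{-\lambda(\omega)}$ be the probability of the label $\omega$ under the law of the process. Then $E\lambda(\omega(y))$ is the entropy of the label.

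The regular times account for at most $N$ bits, and the cells for at most $BD(N+L_J)(J+1)$ bits. Since $h$ is fixed, these data determine $s_n-s_n'(y)$ at each regular time. Given also $\lfloor2^ks_n\rfloor$, at most $2^p$ values of $\lfloor2^ks'_n(y)\rfloor$ remain. Thus

$$E\lambda(\omega(y))\le H_k(N)+BD(N+L_J)(J+1)+(p+1)N.$$

Now (1) and (5) give $p(1-4\eta)\pi\le\delta(s)+BD\eta$. Letting $\eta\to0$, we find that for almost every $g$,

$$\pi\le\delta(s)/p\qquad\text{for all twins.}\tag{6}$$

The conditionally independent twins give (2). ∎

For finite $L$, the same proof can be run with $N$ fixed. In place of (R) it then needs only $P(z_0^b=z_m^b)=0$ for $m\neq0$, and it gives $p\pi\le(D_1(N)+1)/N$. Under this weaker assumption we therefore still have $e(h)\le\inf_mD_1(m)/(mp)$ for typical $h$.

*Proof of Theorem 2.* Suppose that (6) holds and $e(h)>0$, and take the conditionally independent twins. For $L=\infty$, the events $\{z_m=\tilde z_m\}$ decrease with $m$ and all have the same probability. Each therefore coincides almost surely with $\{x=y\}$.

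Condition on the invariant event $\{x\ne y\}$, which has positive probability. The resulting marginals are stationary and absolutely continuous with respect to the ergodic law of $x$, hence equal to it. We have obtained twins with $\pi=1$, and (6) forces $\delta(s)=p$.

It remains to derive (R) from positive entropy. We use the return time theorem [14]: for an ergodic finite-valued process of entropy rate $\kappa$, the smallest shift $R_l\ge1$ at which the initial word of length $l$ recurs satisfies $l^{-1}\log_2R_l\to\kappa$ almost surely.

Shift the dyadic grids by a common offset such that the distribution functions of all components of $x_0^b$ are differentiable at all grid points. Almost every offset will do. These grids generate the Borel sets, so one of them gives a quantised source with $\kappa>0$.

Let $l=\lfloor\log r/(2\log\theta)\rfloor$. If $\rho(z^b_0,z^b_m)\le r$, then $|x^b_{-j}-x^b_{m-j}|\le\sqrt r$ for $0\le j<l$. Except with probability $O(l\sqrt r)$, no component of these $x^b_{-j}$ lies within $\sqrt r$ of the grid, and then the two quantised words coincide. By the return time theorem, applied in both time directions, this requires $|m|>2^{\kappa l/2}$ with probability tending to one. So (R) holds for every $c<\kappa/(4\log_2(1/\theta))$. ∎

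## 4 Inter-beat intervals

Reducing an ECG to RR-intervals leaves one number per beat. If this number has a continuous random component, that component uses up the only channel. Let $u_n$ stand for the rescaled interval and $v_n$ for the shape of the beat. We state the result for any $p$ and $L$, with $B=1$.

**Proposition 3.** *Let $x_n=(u_n,v_n)$ with $u_n\in[0,1]^p$. Suppose that $u_n$, given its own past and the whole sequence $v$, has a density bounded by $K$, and that $v$ has infinite entropy. Let $s_n=u_n+f(z_n)$, where $f$ has Lipschitz constant at most $1/2$. Then $\delta(s)=p$, and the record does not determine $v$.*

*Proof.* Fix $v$ and $(u_n)_{n\le0}$. If two continuations $u,u'$ give the same $\lfloor2^ks_n\rfloor$ for $1\le n\le N$, then

$$\max_{n\le N}|u_n-u_n'|\le2^{-k}+\tfrac12\max_{n\le N}|u_n-u_n'|.$$

Each quantised block therefore has conditional probability at most $(K2^{p(1-k)})^N$. Its entropy given $v$ is at least $N(pk-O(1))$, while its unconditional entropy is at most $N(pk+O(1))$. Hence $\delta(s)=p$. Letting $k\to\infty$, the mutual information between $(s_1,\dots,s_N)$ and $v$ is at most $AN$ for a constant $A$.

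Suppose that $s$ determined $v$. For each $j$ there would be an $m$ such that $\lfloor2^jv_0\rfloor$ has entropy below one bit given $s_{-m},\dots,s_m$. A block of $N$ such symbols would then have entropy at most $A(N+2m)+N$. Its entropy rate would be at most $A+1$ for every $j$, a contradiction. ∎

Thus no small change of the observable can repair the RR series. Take $u_n$ independent and uniform, and independently of these take $v_n$ independent with a discrete law of infinite entropy. Then $\delta(x)=p$, and reconstruction fails on an open set of observables. The condition $\delta(x)<p$ in Theorem 2 cannot even be relaxed to $\delta(x)\le p$.

The bound (2) is sharp over its whole range as well. Let $L=1$ and $D=p+1$. Draw $x_n=(u_n,v_n)$ independently, with probability $t$ from the uniform law and otherwise from a self-similar Cantor measure of small dimension $\epsilon$. Then (R) holds for $c<\epsilon$, and $\delta(s)\le D_1(1)\le tp+\epsilon$.

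For the observables of Proposition 3, the map $(u_0,v_0)\mapsto(s_0,v_0)$ is bi-Lipschitz. In the uniform case $(s_0,v_0)$ thus has a joint density, and every guess of $v_0$ is almost surely wrong. Hence $e(h)\ge t\ge(\delta(s)-\epsilon)/p$ on an open set of observables.

## 5 Reconstruction from densely sampled ECG records

We turn to the three applications in [1]. Success in either of the first two, in the idealised sense below, already implies $\delta(s)<p$. Under the hypotheses of Theorem 2, it therefore implies that the sources can be separated.

*Predictability.* Forecasts of the ECG work inside a cycle and fail between cycles. Suppose that $s_1=f(s_0,s_{-1},\dots)$ holds with probability $\beta>0$, for some $f$ which is Lipschitz in a metric of the form $\rho$. Then

$$\delta(s)\le(1-\beta)p.$$

Indeed, $O(k)$ preceding quantised samples fix the forecast up to $O(2^{-k})$. One bit tells whether the forecast is right. The next quantised sample then costs $O(1)$ bits if it is right and $pk+O(1)$ bits otherwise. So $H_k(N)\le(1-\beta)pkN+O(N+k^2)$. Determinism during any positive fraction of the time is sufficient.

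*Noise reduction.* Add Gaussian white noise of variance $\sigma^2$ to the record. Suppose that for all small $\sigma$ some filter achieves a mean squared error of at most $\gamma\sigma^2$ per channel, with $\gamma<1$. Suppose also that it uses $\sigma^{-o(1)}$ samples on either side. Then

$$\delta(s)\le\gamma p.$$

This adapts the relation between estimation error and dimension found by Wu and Verdú [15]. We use the identity of Guo, Shamai and Verdú [15]. For a vector $X$ of finite variance and an independent standard Gaussian vector $G$, the mutual information in nats between $X$ and $\sqrt t\,X+G$ has derivative $\frac12\mathrm{mmse}(t)$, where $\mathrm{mmse}$ is the minimal total squared error in estimating $X$.

Let $X=(s_1,\dots,s_N)$ with $N=\lceil2^{ak}\rceil$. There is a $t_0\ge1$, independent of $k$, such that for $t_0\le t=\sigma^{-2}\le4^k$ the filter needs at most $\sqrt N$ samples on either side. Leaving the ends of the block unfiltered gives $\mathrm{mmse}(t)\le p(\gamma N+2\sqrt N)/t$. For $t<t_0$ the error is $O(N)$.

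Integrating, the mutual information between $X$ and $Y=2^kX+G$ is at most $pk(\gamma N+2\sqrt N)+O(N)$ bits. The entropy $H_k(N)$ exceeds this information by at most $O(N)$, because the integer components of $\lfloor2^kX\rfloor-\lfloor Y\rfloor$ have bounded second moments. The claim follows.

*Fetal ECG extraction.* Existing methods exploit the fact that the beats of each heart lie near a low-dimensional manifold [16]. We now determine when the sum of such signals contains enough information to recover the beats.

Measure time in sampling intervals. Heart $b$ has onset times $T_j$ with $m_b\le T_{j+1}-T_j\le M$, where $1\le m_b<M$ are integers. Its $j$-th beat has shape parameters $\alpha_j\in[0,1]^{q_b}$. We put

$$x_n^b=\big((n-T_j)/M,\ \alpha_j\big)\qquad\text{for }T_j\le n<T_{j+1},$$

padded with zeros if necessary. For $L=1$, the function $h_b$ is the wave-form, as a function of the shape and of the time since onset.

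We assume that the hearts are jointly stationary, with $\nu_b$ beats per sample on average. We also assume that each interval, given the history of its heart before that beat, has a density bounded by $K$. Put

$$\Gamma=\sum_b\frac{q_b+1}{m_b},\qquad\bar\Gamma=\sum_b(q_b+1)\nu_b.$$

These are the peak and the mean rate of innovation in the sense of [17].

**Theorem 4.**

*(i) If $L=1$ and $\Gamma<p$, then for typical wave-forms the record almost surely determines all onsets and shapes, and hence the signal of each heart.*

*(ii) If $L=\infty$, $x$ is ergodic and $\bar\Gamma<p$, the same holds for a typical observable.*

*(iii) Let the hearts be independent stationary renewal processes, whose pairs $(T_{j+1}-T_j,\alpha_j)$ have a positive density on $(m_b,M)\times(0,1)^{q_b}$. If $\Gamma>p$, then no $C^1$ observable of finite memory determines the onsets and shapes almost surely.*

*Proof.* We first check (R). Let $m\ge1$ and $r<1/M$. If $\rho(z_0^b,z_m^b)\le r$, there is an onset $T\in(-M,0]$ such that one of the next $m$ onsets lies within $Mr$ of $T+m$. Each of the $M$ unit intervals in $(-M,0]$ holds at most one onset, and each later onset has conditional density at most $K$. The probability is therefore at most $2KM^2mr$. Summing over $m\le r^{-1/3}$, and using stationarity for negative $m$, gives (R) with $c=1/3$.

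For (i) we apply (5) with a code which depends on $x$. Call a beat of $y$ *foreign* if the same heart in $x$ has no beat with that onset and shape. Encode the label as follows.

1. Give the regular times and the cells. This takes $N+BDN(J+1)$ bits.
2. For each heart, mark the unit intervals in $(-M,N]$ which contain an onset of $y$, and flag the foreign beats. This takes $O(N)$ bits. The other beats can be read off from $x$.
3. For each foreign beat containing a sample in $[1,N]$, give its onset and shape to accuracy $2^{-k}$. This takes $(q_b+1)k$ bits per beat.
4. Each $s_n'(y)$ is now known up to $\Lambda2^{-k}$, so $O(N)$ further bits complete the label.

This description is prefix-free and can be decoded from $x$ and $h'$. Let $\lambda(\omega)$ be the length of the shortest description of $\omega$. By Kraft's inequality it is a code.

At every sample of a foreign beat we have $\tilde z_n\ne z_n$, and a complete beat contains at least $m_b$ samples. The expected number of beats of heart $b$ in step 3 is thus at most $2+N\pi/m_b$. Now (5) gives

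$$p(1-4\eta)\pi\le\Gamma\pi+BD\eta.$$

Letting $\eta\to0$ and using $\Gamma<p$, we obtain $\pi=0$. Hence $e(h)=0$, and the states determine the beats.

For (ii), describe all beats of $x$ as in steps 2 and 3. With $O(N)$ further bits this fixes $\lfloor2^kx_n\rfloor$ for $1\le n\le N$, at a total expected cost of $k\bar\Gamma(N+M)+O(N)$ bits. So $\delta(x)\le\bar\Gamma$, and Theorem 2 applies.

For (iii), number the beats so that $T_0$ is the first onset after time zero, and put $r_b=\lfloor n/(m_b+\epsilon)\rfloor$. With positive probability, $T_{r_b}-T_0<n$ for every heart. On this event, condition on everything except $T_1,\dots,T_{r_b-1}$ and $\alpha_0,\dots,\alpha_{r_b-1}$.

The free variables have a positive density on an open set of dimension $d=\sum_b\big(r_b(q_b+1)-1\big)$. They affect at most $p(n+M+L)$ recorded numbers, which is less than $d$ for small $\epsilon$ and large $n$. Where no free onset is an integer, the dependence is $C^1$. Near a point of maximal rank, the constant rank theorem supplies coordinates in which the record is independent of one coordinate. By Fubini's theorem, the map from beats to records is not injective on any set of full measure. ∎

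For illustration, take five shape parameters per beat, as suggested in [1], and a single lead. Let the shortest cycles last 0.4 s for the mother and 0.3 s for the fetus. At 40 Hz we have $\Gamma=7/8$, and typical wave-forms allow exact separation, however small the fetal amplitude. At 30 Hz we have $\Gamma=7/6$, and in the setting of (iii) no smooth wave-forms allow recovery of all beats. With fading memory and mean rates of 70 and 140 beats per minute, any sampling rate above 21 Hz suffices. These are limits for noise-free data, not recommendations for recording.

## 6 Non-stationarity

Much of what is called non-stationarity in cardiac data can be modelled as slow random modulation with long-range correlations. For deterministic systems, slowly drifting parameters can be absorbed by over-embedding [18]. Here they need no separate treatment. None of the reconstruction results assumes mixing, and Theorems 1 and 4(i) do not assume ergodicity. The threshold in Theorem 4(i) depends only on the shortest cycles and the numbers of shape parameters, so it is unaffected by changes of the mean heart rate or by coupling between the hearts. Processes which admit no stationary description are not covered.

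## 7 Conclusions

Reconstruction from a time series does not depend on deciding between chaos and noise. What matters is whether the dimension per sample stays below the number of channels. In the models above, the RR series reaches this limit, while the densely sampled ECG stays far below it. This accounts for the contrast observed by Kantz and Schreiber.

Like other embedding theorems, ours assert the existence of an inverse, which depends on the observable and on the law of the process. They do not provide an algorithm. A particular observable, for instance one with an exactly flat baseline, may be exceptional. When $e(h)=0$, the value $x_0$ is an $L^1$ limit of uniformly continuous functions of finitely many samples, so any prescribed mean accuracy survives sufficiently weak noise. We have not proved a rate for this. We also leave open whether $\delta$ can be replaced by the rate of [10] in cases where the two differ.
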